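\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ubdim}{\overline{\dim}_B}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\pdim}{\dim_P}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Non-homogeneous slicing in every dimension\\ and beyond the Diophantine case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
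We compute the $L^q$ dimension, for all $q>1$, of every linear image of a product of self-similar measures with commuting orthogonal parts. The systems may be non-homogeneous and may overlap arbitrarily. If the linear parts are non-resonant, the formula holds for all translations once the contraction ratios are raised to any common power outside a set of packing dimension zero. Under a Diophantine condition, which follows from non-resonance for algebraic linear parts, there is no exceptional set. We deduce Furstenberg-type bounds for intersections of any number of self-similar sets in the line or the plane. For two sets, this confirms a conjecture of Shmerkin and Usuki up to the zero-dimensional set of powers.
\end{abstract}

\section{Introduction and main results}

\subsection{Slicing without Diophantine conditions}

When two self-similar sets $A,B\subset\R$ have arithmetically unrelated contraction ratios, one expects that
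\begin{equation}\label{eq:slicing}
\ubdim\bigl((A\times B)\cap L\bigr)\le\max\{\hdim A+\hdim B-1,0\}
\end{equation}
for every line $L$ that is neither horizontal nor vertical. The model case is Furstenberg's conjecture on $\times p$ and $\times q$ invariant sets \cite{Fur70}, which was settled by Shmerkin \cite{Shm19} and Wu \cite{Wu19}; see also \cite{Aus22}. Corso and Shmerkin \cite{CS24} went on to treat any number of factors. These works concern homogeneous systems.

Shmerkin and Usuki \cite{SU26} recently proved \eqref{eq:slicing} for two non-homogeneous systems with the open set condition, together with an analog for planar sets with rotations. They need a Diophantine hypothesis: for infinitely many $N$, compositions of length at most $N$ from the two systems must have ratios that are polynomially far apart in $N$. In \cite[Remark 1.4]{SU26} they suggest that it should be enough for these ratios to be \emph{different}.

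Our first theorem shows that this is so at all but a zero-dimensional set of members of each scaling family. Here $D_q$ is the $L^q$ dimension (see \S\ref{S:notation}) and $S_t(x)=tx$.

\begin{thm}\label{thm:two}
Let $(r_i)_{i\in\I}$ and $(r'_j)_{j\in\mathcal J}$ be finite families in $(0,1)$ such that
\[
\prod_{i\in\I}r_i^{n_i}\ne\prod_{j\in\mathcal J}(r'_j)^{m_j}
\]
for all non-negative integers $n_i,m_j$, not all zero. There is a set $E\subset(0,\infty)$ of packing dimension zero such that the following holds for all $s\in(0,\infty)\setminus E$ and all $a_i,b_j\in\R$. If $\mu$ and $\nu$ are self-similar measures for $\{r_i^sx+a_i\}_{i}$ and $\{(r'_j)^sx+b_j\}_{j}$, then
\[
D_q(\mu*S_t\nu)=\min\{D_q(\mu)+D_q(\nu),1\}\qquad\text{for all }q>1,\ t\ne0.
\]
If both systems satisfy the open set condition, their attractors satisfy \eqref{eq:slicing} for every line that is neither horizontal nor vertical.
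\end{thm}

\begin{rem}
The Diophantine hypothesis of \cite{SU26} does not depend on $s$. When it fails, the results of \cite{SU26} cover no member of the family, while Theorem \ref{thm:two} covers all members outside $E$. The set $E$ does not depend on the translations, the weights, $q$ or the line.

The proof in \cite{SU26} uses that the slopes seen while zooming into a slice are well separated. Such separation can fail badly. Hochman \cite{Hoc24} constructed orbits of two rotations whose box dimension drops to zero when a set of times of arbitrarily small density is deleted. The same difficulty arises in the embedding problem studied in \cite{AHW24}.
\end{rem}

\begin{rem}
We do not know whether $E$ can be taken to be empty. The conjecture of Shmerkin and Usuki therefore remains open at the parameters in $E$, which is defined explicitly in \S\ref{S:E}.
\end{rem}

\subsection{A projection formula in every dimension}\label{S:setting}

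Theorem \ref{thm:two} is the simplest case of a general formula. For $1\le\ell\le k$, let
\[
\Phi_\ell=\{f_i(x)=r_iO_ix+a_i\}_{i\in\I_\ell}
\]
be a finite iterated function system on $\R^{d_\ell}$, where $0<r_i<1$ and the orthogonal maps $O_i$, $i\in\I_\ell$, commute. We take the alphabets to be disjoint, and write $\Phi=(\Phi_1,\dots,\Phi_k)$ and $\R^d=\R^{d_1}\times\dots\times\R^{d_k}$. For $s>0$, let $\Phi^s$ be obtained by replacing every $r_i$ by $r_i^s$.

A \emph{multiword} is a tuple $u=(u_1,\dots,u_k)$, where $u_\ell$ is a finite word over $\I_\ell$. It is \emph{complete} if no $u_\ell$ is empty, and $|u|$ is the largest of the lengths of the $u_\ell$. Let $\Lambda_u$ be the linear part of $f_{u_1}\times\dots\times f_{u_k}$. By commutativity, $\C^d$ has an orthonormal basis $e_1,\dots,e_d$, with each $e_j$ in a single factor $\C^{d_\ell}$, such that
\[
\Lambda_ue_j=\chi_j(u)e_j\qquad\text{for all }u.
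\]
We call the functions $\chi_j$ the \emph{characters} of $\Phi$. Basis vectors from different factors have different characters.

\begin{dfn}
We say that $\Phi$ is \emph{non-resonant} if $\chi(u)\ne\chi'(u)$ for any two distinct characters $\chi,\chi'$ and every complete multiword $u$. We say that $\Phi$ is \emph{Diophantine} if, for some $K$ and infinitely many $N$,
\[
|\chi(u)/\chi'(u)-1|\ge N^{-K}
\]
for any two distinct characters and every complete $u$ with $|u|\le N$.
\end{dfn}

Both properties depend only on the linear parts and pass from $\Phi$ to $\Phi^s$. A subspace of $\R^d$ is \emph{invariant} if it has the form $V_1\times\dots\times V_k$ with $O_iV_\ell=V_\ell$ for $i\in\I_\ell$. For any subspace $U$, we write $Q_U$ for the orthogonal projection whose \emph{kernel} is $U$.

We say that \emph{the projection formula holds for $\Phi$} if, whenever $\mu=\mu_1\times\dots\times\mu_k$ is a product of self-similar measures for $\Phi_1,\dots,\Phi_k$ with positive weights,
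\begin{equation}\label{eq:formula}
D_q(\Pi\mu)=\min_{V\text{ invariant}}\bigl\{D_q(Q_V\mu)+\dim\Pi V\bigr\}
\end{equation}
for all $q>1$ and all linear maps $\Pi:\R^d\to\R^n$. The existence of the dimensions and of the minimum is part of the assertion. Each term on the right is an obvious upper bound, so the formula says that invariant subspaces are the only obstruction.

\begin{thm}\label{thm:main}
Fix the linear parts of $\Phi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Phi$ is non-resonant, there is a set $E\subset(0,\infty)$ with $\pdim E=0$ such that, for all $s\in(0,\infty)\setminus E$ and all translations, the projection formula holds for $\Phi^s$.
\item If $\Phi$ is Diophantine, the projection formula holds for $\Phi$, for all translations.
\end{enumerate}
\end{thm}

No separation is assumed in the theorem. For the application to slices, call $\Phi_\ell$ \emph{irreducible} if the maps $O_i$, $i\in\I_\ell$, preserve no subspace other than $\{0\}$ and $\R^{d_\ell}$. For $J\subset\{1,\dots,k\}$, write $\R^J\subset\R^d$ for the product of the factors indexed by $J$.

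\begin{cor}\label{cor:slices}
Suppose that the projection formula holds for $\Phi$, and that each $\Phi_\ell$ is irreducible and satisfies the open set condition. Let $A_\ell$ be the attractor of $\Phi_\ell$. For every subspace $U\subset\R^d$ and every translate $P$ of $U$,
\[
\ubdim\bigl((A_1\times\dots\times A_k)\cap P\bigr)\le\max_{J\subset\{1,\dots,k\}}\Bigl\{\sum_{\ell\in J}\hdim A_\ell-\dim Q_U\R^J\Bigr\}.
\]
In particular, if $d_1=\dots=d_k=d_0$, then for all invertible affine maps $g_\ell$ of $\R^{d_0}$,
\[
\ubdim\bigl(g_1A_1\cap\dots\cap g_kA_k\bigr)\le\max\Bigl\{\sum_{\ell=1}^k\hdim A_\ell-(k-1)d_0,\ 0\Bigr\}.
\]
\end{cor}

\begin{rem}
A planar system whose orthogonal parts are rotations is irreducible and non-resonant as soon as no nonempty composition has trivial rotation. Part (a) then says that, however well approximable the angles are, $D_q(\Pi\mu)=\min\{D_q(\mu),1\}$ for every projection $\Pi$ onto a line and every $s\notin E$. Under the open set condition, all line slices of the attractor $A$ have upper box dimension at most $\max\{\hdim A-1,0\}$.
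\end{rem}

\begin{rem}
The hypotheses of \cite[Theorems 1.1 and 1.5]{SU26} imply that the systems are Diophantine in our sense. Part (b) therefore contains both theorems and extends them to arbitrary overlaps, any number of factors and projections of any rank. Higher-dimensional versions under separation assumptions were anticipated, without proof, in \cite{SU26}.

By Baker's theorem \cite{BW93}, a non-resonant $\Phi$ with algebraic linear parts is Diophantine. For example, Corollary \ref{cor:slices} applies to any three systems on $\R$ with the open set condition and ratios $\{1/2,1/3\}$, $\{1/5,1/7\}$ and $\{1/11,1/13\}$.
\end{rem}

\begin{rem}
For Hausdorff dimension, sums and projections were understood earlier, under weaker irrationality assumptions \cite{PS09,HS12}, and the exact overlaps conjecture on the line is now a theorem \cite{OAI26,KK26}. Such results describe typical points and do not bound every slice. For earlier $L^q$ results with $q\le2$, see \cite{NPS12,GSSY16}.
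\end{rem}

\subsection{Overview of the proofs}

We work with the worst case spectrum of \cite{SU26}, viewed as a function $T(U)$ of the kernel $U$ of the projection. The flattening theorem of \cite{SU26} is our one deep input. Under the unsaturation condition of \cite{CS24}, it provides large clusters of cylinders of size $2^{-m}$ which lie along $U$ to within $2^{-Rm}$, where $R$ is arbitrarily large.

The first new step is to shrink $U$ as far as possible without increasing $T(U)$. For such a minimal $U$, the differences inside clusters must \emph{span} $U$, at a positive proportion of scales. If $U$ is not invariant, a ratio of two of its Pl\"ucker coordinates behaves like the slope of a line, and this slope is extremely close to one of only $2^{O(m)}$ ratios of determinants. Minimality takes the place of all separation assumptions and reduces every dimension to a problem about one slope. In the Diophantine case we then pigeonhole along an orbit, as in \cite{SU26}.

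The second new step handles the case in which slopes are not separated. We compare two scales at \emph{bounded} distance and regard the determinants as Dirichlet series in $s$. Eliminating the slope gives a series which is tiny at our value of $s$. Letting $s\to\infty$ isolates its leading term, and non-resonance alone shows that this term does not cancel. A covering argument like that of Hochman \cite{Hoc14} then bounds the exceptional set. Finally, we treat all translations at once by lifting to one system in higher dimension, a device similar to that of Rapaport \cite{Rap22}.

\section{The worst case spectrum of a projection}\label{S:spectrum}

\subsection{Notation}\label{S:notation}

Logarithms are to base $2$. Implicit constants in $\lesssim$ and $O(\cdot)$ may depend on the systems, the weights and $q$, and on a subspace once it has been fixed. For a compactly supported measure $\nu$, let
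\[
\|\nu^{(m)}\|_q^q=\sum_{I}\nu(I)^q,\qquad D_q(\nu)=\lim_{m\to\infty}\frac{-\log\|\nu^{(m)}\|_q^q}{(q-1)m},
\]
where $I$ runs over the dyadic cubes of side $2^{-m}$.

We use the following standard facts without comment; compare \cite[\S4]{Shm19}. The sum $\|\nu^{(m)}\|_q^q$ is non-increasing in $m$, and is convex and superadditive in $\nu$. It changes by a bounded factor if mass is moved by $O(2^{-m})$, and a Lipschitz map can decrease it by at most a bounded factor. Also,
\[
\int\nu\bigl(B(x,C2^{-m})\bigr)^{q-1}d\nu(x)\lesssim_C\|\nu^{(m)}\|_q^q.
\]

In Sections \ref{S:spectrum}--\ref{S:dioph} we fix $\Phi$, a product measure $\mu$ as above, and $q>1$. Let $r_{\min}=\min_ir_i$. For a multiword $u$, let $p_u$ be the product of the weights of its letters, and let $x_u=(f_{u_1}(0),\dots,f_{u_k}(0))$. Multiwords are concatenated componentwise, so that $x_{uv}=x_u+\Lambda_ux_v$.

\subsection{States and trees}

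Let $G$ be the compact set of block diagonal maps whose $\ell$-th block is $\rho_\ell O$, where $r_{\min}\le\rho_\ell\le1$ and $O$ lies in the closed group generated by $\{O_i\}_{i\in\I_\ell}$. Its elements are called \emph{states}. A state $g$ is diagonal in the basis $(e_j)$, and we denote its eigenvalues by $\chi_j(g)$.

For $g\in G$ and an integer $t\ge0$, let $W_t(g)$ be the set of multiwords $u$ such that, for each $\ell$, we have $\rho_\ell r_{u_\ell}\le2^{-t}$ and no proper prefix of $u_\ell$ has this property. Here $r_{u_\ell}$ is the ratio of $f_{u_\ell}$. We call $u\in W_t(g)$ a \emph{node of level $t$}, regarding nodes of different levels as different, and give it the state
\[
g_u=2^tg\Lambda_u\in G.
\]
The nodes form a tree, since $W_{t+n}(g)=\{uv:u\in W_t(g),\ v\in W_n(g_u)\}$. A node of level $t$ has $|u|\lesssim t+1$, and it is complete if $2^{-t}<r_{\min}$. By self-similarity,
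\begin{equation}\label{eq:selfsim}
g\mu=\sum_{u\in W_t(g)}p_u\,\delta_{gx_u}*S_{2^{-t}}g_u\mu .
\end{equation}
For a subspace $U\subset\R^d$, put
\[
\phi_m(U,g)=\|(Q_Ug\mu)^{(m)}\|_q^q,\qquad\phi_m(U)=\sup_{g\in G}\phi_m(U,g).
\]

\subsection{An iteration lemma}

Let $\mathcal C$ be a family of pairwise disjoint subsets of $W_m(g)$, which we call \emph{clusters}, and write $p(C)=\sum_{u\in C}p_u$. For a node $u$ of level $t\le m$, define
\[
\Delta(u)=\bigl\{g_u(x_v-x_{v'}):v,v'\in W_{m-t}(g_u),\ uv\text{ and }uv'\text{ lie in the same cluster}\bigr\}.
\]
Note that $g_u(x_v-x_{v'})=2^tg(x_{uv}-x_{uv'})$. It is important in the next lemma that the subspace may change from node to node.

\begin{lem}\label{lem:iteration}
There is $C_0\ge1$ with the following property. Let $1\le n\le m$ and $N=\lfloor m/n\rfloor$. Suppose that to each node $u$ of level $0,n,\dots,(N-1)n$ we assign a subspace $U_u$ such that every point of $\Delta(u)$ is within $2^{-n}$ of $U_u$. Then there is a branch $u^0,\dots,u^{N-1}$ of the tree, with $u^j$ of level $jn$, such that
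\[
\sum_{C\in\mathcal C}p(C)^q\le\prod_{j=0}^{N-1}C_0\,\phi_n(U_{u^j},g_{u^j}).
\]
\end{lem}
\begin{proof}
For a node $u$ of level $t$, let $w_u(C)$ be the sum of $p_v$ over those $v\in W_{m-t}(g_u)$ with $uv\in C$. Put $Z(u)=\sum_Cw_u(C)^q$. Then $Z(u)\le1$, and at the root $Z$ is the sum to be estimated.

Fix $u$ of level $jn$, with $j<N$. Let $Y_C$ be the set of $y\in W_n(g_u)$ with $w_{uy}(C)>0$. If $v$ extends $y$, then $|g_u(x_v-x_y)|\lesssim2^{-n}$. So there is a constant $C'$ such that
\begin{equation}\label{eq:close}
|Q_{U_u}g_u(x_y-x_{y'})|\le C'2^{-n}
\end{equation}
for all $y,y'\in Y_C$. Given $y$, let $\beta(y)$ be the total weight of all $y'\in W_n(g_u)$ that satisfy \eqref{eq:close}. By H\"older's inequality,
\[
w_u(C)^q\le p(Y_C)^{q-1}\sum_{y\in Y_C}p_y\,w_{uy}(C)^q\le\sum_yp_y\,\beta(y)^{q-1}w_{uy}(C)^q .
\]
By \eqref{eq:selfsim}, $\sum_yp_y\beta(y)^{q-1}\le C_0\phi_n(U_u,g_u)$ for a suitable $C_0$. Summing over $C$, we get
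\[
Z(u)\le C_0\,\phi_n(U_u,g_u)\max_yZ(uy).
\]
Now descend from the root, choosing a maximizing $y$ at each step.
\end{proof}

\begin{lem}\label{lem:T}
There is $C_1\ge1$ such that the following hold for every subspace $U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $g\in G$ and $n,N\ge1$ there is a branch $u^0,\dots,u^{N-1}$ in the tree of $g$, with $u^j$ of level $jn$, such that $\phi_{nN}(U,g)\le C_1\prod_{j}C_0\phi_n(U,g_{u^j})$.
\item The limit $T(U)=\lim_m-\frac1m\log\phi_m(U)$ exists, and $T(U')\ge T(U)$ whenever $U'\subset U$.
\item If $V$ is invariant, then $D_q(Q_V\mu)$ exists and equals $T(V)/(q-1)$.
\item Let $\mathcal U$ be a compact set of subspaces and $T_0\ge0$, with $T(U')>T_0$ for all $U'\in\mathcal U$. Then there is $\delta>0$ such that $\phi_m(U')\le2^{-m(T_0+\delta)}$ for all $U'\in\mathcal U$ and all large $m$.
\end{enumerate}
\end{lem}
\begin{proof}
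For (i), partition $\R^d$ into cubes of diameter $2^{-nN}$ and group the nodes $u\in W_{nN}(g)$ according to the cube containing $Q_Ugx_u$. Then $\phi_{nN}(U,g)\lesssim\sum_Cp(C)^q$ by \eqref{eq:selfsim}, and Lemma \ref{lem:iteration} applies with $U_u=U$ at every node.

It follows that
\begin{equation}\label{eq:submult}
\phi_m(U)\le C_1\bigl(C_0\phi_n(U)\bigr)^{\lfloor m/n\rfloor},
\end{equation}
which gives the existence of the limit. Monotonicity holds because $Q_U=Q_UQ_{U'}$. For (iii), observe that each $g\in G$ commutes with $Q_V$, and that the maps in $G$ are uniformly bi-Lipschitz.

For (iv), note that $\phi_n(U'')\lesssim\phi_n(U')$ if $\|Q_{U''}-Q_{U'}\|\le2^{-n}$. So for each $U'\in\mathcal U$ there are $n$ and $\delta'>0$ such that $C_0\phi_n(U'')\le2^{-n(T_0+2\delta')}$ for all $U''$ in a neighborhood of $U'$. Apply \eqref{eq:submult} on each member of a finite subcover.
\end{proof}

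\begin{dfn}
A subspace $U$ is \emph{saturated} if $T(U)\ge T(U^+)+q-1$ for some $U^+\supset U$ with $\dim U^+=\dim U+1$. It is \emph{minimal} if $T(U')>T(U)$ for every proper subspace $U'$ of $U$.
\end{dfn}

\subsection{Large clusters}

We recall what we need from \cite{SU26}, in the case of a Markov self-similar model $\mathcal X$ with constant contraction $1/2$. Such a model consists of a Markov chain $(\xi_n)_{n\ge0}$ on a Borel subset of a compact metric space, and a bounded Borel map $\pi$ from this set to a Euclidean space. For the chain started at $\xi$, let $\mu_\xi$ be the law of $\sum_{n\ge0}2^{-n}\pi(\xi_n)$, and let $\mu_{\xi,[m]}$ be the law of the partial sum over $0\le n\le m+1$. The worst case spectrum is
\[
T_{\mathcal X}=\lim_{m\to\infty}-\frac1m\log\sup_\xi\|\mu_\xi^{(m)}\|_q^q .
\]
The model is \emph{$q$-unsaturated on lines} if $T_{\mathcal X}<T_{\mathcal X'}+q-1$ for each model $\mathcal X'$ obtained by composing $\pi$ with the orthogonal projection onto a hyperplane. It has \emph{sub-exponential endpoint growth} if at most $2^{o(n)}$ points can be reached in $n$ steps, uniformly in the starting point.

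\begin{thm}[{\cite[Proposition 4.9 and Corollary 5.5]{SU26}}]\label{thm:SU}
Suppose that $\mathcal X$ has these two properties. For every integer $R\ge2$ and every $\sigma>0$ there is $\e'>0$ such that, for all large $m$ and all $\xi$,
\[
\|\mu_\xi^{((R+1)m)}\|_q^q\ge2^{-(R+1)m(T_{\mathcal X}+\e')}
\quad\Longrightarrow\quad
\|\mu_{\xi,[m]}^{((R+1)m)}\|_q^q\gtrsim2^{-m(T_{\mathcal X}+2R\sigma)} .
\]
\end{thm}

Given $U$, we say that a state $g$ is \emph{$(M,\e)$-good} if $\phi_M(U,g)\ge2^{-M(T(U)+\e)}$. For each $\e>0$, good states exist for all large $M$.

\begin{prop}\label{prop:clusters}
Let $U\ne\R^d$ be unsaturated. For every integer $R\ge2$ and every $\delta>0$ there is $\e>0$ such that the following holds for all large $m$. If $g$ is $((R+1)m,\e)$-good, then there is a family $\mathcal C$ of disjoint clusters in $W_m(g)$ with
\[
\sum_{C\in\mathcal C}p(C)^q\ge2^{-m(T(U)+\delta)},\qquad|Q_Ug(x_u-x_{u'})|\le2^{-Rm}\quad(u,u'\in C\in\mathcal C).
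\]
\end{prop}
\begin{proof}
Consider the chain on pairs $(g,v)$, with $g\in G$ and $v\in W_1(g)$, which moves from $(g,v)$ to $(g_v,v')$ with probability $p_{v'}$, for $v'\in W_1(g_v)$. Let $\pi(g,v)=Q_Ugx_v\in U^\perp$. By \eqref{eq:selfsim}, $\mu_{(g,v)}$ is a translate of $S_{1/2}Q_Ug_v\mu$, and
\begin{equation}\label{eq:average}
Q_Ug\mu=\sum_{v\in W_1(g)}p_v\,\mu_{(g,v)}.
\end{equation}
Hence $T_{\mathcal X}=T(U)$. Projecting onto a hyperplane $(U^+)^\perp$ of $U^\perp$ gives the corresponding model for $U^+$, so $\mathcal X$ is $q$-unsaturated on lines. By commutativity, $\Lambda_u$ depends only on how often each letter occurs in $u$, so the endpoint growth is polynomial.

Take $\e'$ from Theorem \ref{thm:SU} with $\sigma=\delta/(3R)$, and put $\e=\e'/2$ and $m'=m-2$. If $g$ is good and $m$ is large, then by \eqref{eq:average} and convexity some $\xi=(g,v)$ satisfies the hypothesis of that theorem at $m'$. The measure $\mu_{\xi,[m']}$ is the law of $Q_Ugx_u$, where $u\in W_m(g)$ is chosen with probability $p_u$ and conditioned to begin with $v$. Group these $u$ according to the dyadic cube of side $2^{-(R+1)m'}$ that contains $Q_Ugx_u$. Since $p_v\gtrsim1$, both conclusions hold for large $m$.
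\end{proof}

\section{Minimal subspaces and their slopes}

Our aim in this section and the next two is to show that minimal unsaturated subspaces are invariant. We first attach a slope to a subspace that is not invariant. For $I\subset\{1,\dots,d\}$, write $e_I$ for the wedge product of the $e_j$, $j\in I$, in increasing order.

\begin{lem}\label{lem:plucker}
Suppose that $U$ is not invariant, and let $\mathbf p=\sum_I\mathbf p_Ie_I$ be the wedge product of an orthonormal basis of $U$. There are $I,I'$ with $\mathbf p_I\mathbf p_{I'}\ne0$ such that $I\setminus I'=\{j\}$, $I'\setminus I=\{j'\}$ and $\chi_j\ne\chi_{j'}$.
\end{lem}
\begin{proof}
Choose $I$ with $\mathbf p_I\ne0$. The complexification of $U$ has the basis
\[
b_j=e_j+\sum_{j'\notin I}c_{jj'}e_{j'}\quad(j\in I),\qquad c_{jj'}=\pm\,\mathbf p_{(I\setminus\{j\})\cup\{j'\}}/\mathbf p_I .
\]
If $\chi_j=\chi_{j'}$ whenever $c_{jj'}\ne0$, then each $b_j$ is a common eigenvector of the maps $\Lambda_u$ and lies in a single factor. This would make $U$ invariant.
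\end{proof}

A \emph{minor of depth $m$} is a coordinate, in the basis $(e_I)$, of a product
\[
(x_{v_1}-x_{v'_1})\wedge\dots\wedge(x_{v_r}-x_{v'_r}),\qquad1\le r\le d,\quad|v_i|,|v'_i|\le m .
\]
There are $2^{O(m)}$ minors of depth $m$, and all minors are $O(1)$.

Given characters $\chi,\chi'$, we write $\psi=\chi/\chi'$, both on multiwords and on states. We have $r_{\min}\le|\psi|\le r_{\min}^{-1}$ on $G$. If $u$ and $uz$ are nodes of the same branch, then
\begin{equation}\label{eq:cocycle}
\psi(g_{uz})=\psi(g_u)\psi(z).
\end{equation}
In particular, $|\psi(z)|$ is bounded above and below.

\begin{prop}\label{prop:slope}
Suppose that $U$ is minimal and unsaturated, but not invariant. There are distinct characters $\chi,\chi'$ and constants $c\in\C\setminus\{0\}$, $C_2\in\N$ with the following property. For every integer $R\ge2$ there is $\e>0$ such that, if $m$ is large and $g$ is $((R+1)m,\e)$-good, then some branch in the tree of $g$ contains at least $m/C_2$ nodes $u$ of level at most $m$ for which:
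\begin{enumerate}[label=\textup{(\roman*)}]
\item any two of these nodes differ by a complete multiword;
\item there are minors $D_u,D'_u$ of depth $C_2m$, both of modulus at least $1/C_2$, with
\begin{equation}\label{eq:slope}
\bigl|\psi(g_u)-c\,D'_u/D_u\bigr|\le C_2\,2^{-(R-1)m}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Write $T=T(U)$ and $r=\dim U$. Since $U$ is not invariant, $0<r<d$. By minimality and Lemma \ref{lem:T}(iv), we may fix $\delta>0$ and $n\in\N$ such that $2^{-n}<r_{\min}$ and
\[
C_0\phi_n(U')\le2^{-n(T+3\delta)}\qquad\text{for every hyperplane }U'\text{ of }U.
\]
These choices do not depend on $R$. Take $\e$ and $\mathcal C$ from Proposition \ref{prop:clusters}. For every node $u$ of level at most $m$, the points of $\Delta(u)$ have norm $O(1)$ and lie within $2^{-(R-1)m}$ of $U$.

Let $N=\lfloor m/n\rfloor$, and consider the nodes of levels $0,n,\dots,(N-1)n$. Any two such nodes on one branch differ by a complete multiword. Call $u$ \emph{thin} if there is a hyperplane of $U$ within $2^{-n}$ of every point of $\Delta(u)$, and \emph{full} otherwise. Assign such a hyperplane to each thin node, and $\R^d$ to each full node. Lemma \ref{lem:iteration} gives a branch, containing $F$ full nodes, say, with
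\[
2^{-m(T+\delta)}\le C_0^F\,2^{-n(T+3\delta)(N-F)} .
\]
For large $m$ this yields
\[
F\bigl(\log C_0+n(T+3\delta)\bigr)\ge(m-n)(T+3\delta)-m(T+\delta)\ge\delta m .
\]
Thus $F\gtrsim m$. It remains to prove (ii) at a full node $u$.

Write $\bar y$ for the orthogonal projection of $y$ onto $U$. We choose $y_1,\dots,y_r\in\Delta(u)$ successively. Having chosen $y_1,\dots,y_i$ with $0\le i<r$, take a hyperplane of $U$ that contains $\bar y_1,\dots,\bar y_i$, and let $y_{i+1}$ be at distance more than $2^{-n}$ from it. For large $m$, the point $\bar y_{i+1}$ is at distance at least $2^{-n-1}$ from this hyperplane. Therefore
\begin{equation}\label{eq:wedge}
y_1\wedge\dots\wedge y_r=\theta\,\mathbf p+O(2^{-(R-1)m}),\qquad|\theta|\ge2^{-(n+1)r},
\end{equation}
where $\mathbf p$ is as in Lemma \ref{lem:plucker}. Take $I,I',j,j'$ from that lemma, and set $\chi=\chi_j$, $\chi'=\chi_{j'}$ and $c=\mathbf p_I/\mathbf p_{I'}$.

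Each $y_i$ has the form $g_u(x_{v_i}-x_{v'_i})$ with $|v_i|,|v'_i|\lesssim m$. Hence the $I$ and $I'$ coordinates of the left side of \eqref{eq:wedge} are
\[
D_u\prod_{h\in I}\chi_h(g_u)\qquad\text{and}\qquad D'_u\prod_{h\in I'}\chi_h(g_u),
\]
where $D_u,D'_u$ are minors of depth $O(m)$. By \eqref{eq:wedge}, both coordinates have modulus $\gtrsim1$, and so do $D_u,D'_u$. Dividing one coordinate by the other gives
\[
\psi(g_u)D_u/D'_u=c+O(2^{-(R-1)m}),
\]
which is \eqref{eq:slope}. None of the implicit constants depends on $R$.
\end{proof}

\section{Diophantine systems}\label{S:dioph}

\begin{prop}\label{prop:dioph}
If $\Phi$ is Diophantine, then every minimal unsaturated subspace is invariant.
\end{prop}
\begin{proof}
Suppose that $U$ is a counterexample, and write $T=T(U)$. Fix a large $R$, take $\e$ from Proposition \ref{prop:slope}, and let $m$ be large and $M=(R+1)m$.

If $g$ is $(M,\e)$-good, then by \eqref{eq:cocycle} and \eqref{eq:slope} the number $\psi(g)$ is within $O(2^{-(R-1)m})$ of a number $cD'/(D\psi(u))$, where $D,D'$ are minors of depth $C_2m$ and $|u|\lesssim m$. There are at most $2^{C_3m}$ such numbers, where $C_3\in\N$ does not depend on $R$.

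Let $N=2^{C_3m+2}$. For large $m$ we have $C_0\le2^{M\e/4}$ and $C_0\phi_M(U)\le2^{-M(T-\e/4)}$, and there is a state $g$ with $\phi_{MN}(U,g)\ge C_12^{-MN(T+\e/4)}$. Apply Lemma \ref{lem:T}(i) with $n=M$. If $B$ of the $N$ states on the resulting branch fail to be $(M,\e)$-good, then
\[
2^{-MN(T+\e/4)}\le2^{-M(T-\e/4)(N-B)}\,2^{-M(T+3\e/4)B},
\]
so $B\le N/2$. The branch therefore has more than $2^{C_3m}$ good states, and the values of $\psi$ at two of them are within $O(2^{-(R-1)m})$ of each other. By \eqref{eq:cocycle}, for every large $m$ there is a complete multiword $z$ with
\[
|z|\le2^{(C_3+1)m},\qquad|\psi(z)-1|\le2^{-(R-2)m}.
\]
Let $N'$ be a large integer at which the Diophantine inequality holds, and take $m=\lfloor\log N'/(C_3+1)\rfloor$. We get $(R-2)m\le K(C_3+1)(m+1)$, which is false if $R$ was chosen large enough.
\end{proof}

\section{Non-resonant systems}

In this section the translations are fixed and $s$ varies. The basis $(e_j)$ does not depend on $s$. We write $\chi(z,s)$ and $D(s)$ for the characters and minors of $\Phi^s$.

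\subsection{Dirichlet series}

Let $\Sigma\subset(0,1]$ be the multiplicative semigroup generated by $1$ and the $r_i$. Only finitely many of its elements exceed any given positive number. By a \emph{Dirichlet series} we mean a sum
\[
F(s)=\sum_{\rho\in\Sigma}c_\rho\rho^s\qquad\text{with}\qquad\|F\|_\sigma:=\sum_{\rho}|c_\rho|\rho^\sigma<\infty\quad\text{for all }\sigma>0 .
\]
It is holomorphic in the half-plane $\operatorname{Re}s>0$. If some coefficient is nonzero, the \emph{base} of $F$ is the largest $\rho$ with $c_\rho\ne0$, and the corresponding $c_\rho\rho^s$ is the \emph{leading term}. This term dominates as $s\to+\infty$, so $F$ does not vanish identically. For $\sigma=\operatorname{Re}s>0$ and $\eta>0$ we have the tail bound
\begin{equation}\label{eq:tail}
\sum_{\rho\le\eta}|c_\rho\rho^s|\le\eta^{\sigma/2}\|F\|_{\sigma/2}.
\end{equation}

Call a family of Dirichlet series \emph{tight} if each norm $\|\cdot\|_\sigma$ is bounded on it and, for each $\rho$, the coefficient $c_\rho$ takes only finitely many values on it. Sums, differences and products of tight families are tight. The functions $\chi(z,s)$ form a tight family. So do the coordinates of the points $x_v$ of $\Phi^s$. Indeed, the $n$-th term in such a coordinate has bounded coefficient and base at most $(\max_ir_i)^{n-1}$, and it depends only on the first $n$ letters. Consequently, the family of all minors is tight.

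\subsection{The exceptional set}\label{S:E}

Let $\mathcal F_m$ be the set of all series
\[
\chi(z,s)D_1(s)D_2(s)-\chi'(z,s)D_3(s)D_4(s),
\]
where $\chi,\chi'$ are characters, $|z|\le m$, and $D_1,\dots,D_4$ are minors of depth $m$. Then $|\mathcal F_m|\le2^{C_4m}$ for some $C_4$, and $\bigcup_m\mathcal F_m$ is tight.

For $h\in\N$, let $E_h$ be the set of $s\in[1/h,h]$ with the following property: for every $R$ and all sufficiently large $m$, there is a nonzero $F\in\mathcal F_{hm}$ of base at least $1/h$ such that $|F(s)|\le2^{-Rm}$. Set $E=\bigcup_hE_h$.

\begin{lem}\label{lem:E}
The set $E$ has packing dimension zero.
\end{lem}
\begin{proof}
Fix $h$. We claim that there is $L\in\N$ such that each nonzero $F\in\bigcup_m\mathcal F_m$ of base at least $1/h$ satisfies
\begin{equation}\label{eq:zeros}
|F(s)|\ge L^{-1}\prod_{j}|s-s_j|\qquad(1/h\le s\le h)
\end{equation}
for some list of at most $L$ complex numbers $s_j$.

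If not, choose a series $F_L$ that violates the claim, for each $L$. By tightness, we may pass to a subsequence along which every coefficient is eventually constant. By \eqref{eq:tail}, $F_L$ converges locally uniformly to a Dirichlet series $F_\infty$. This series has base at least $1/h$, so it does not vanish identically. Choose a closed rectangle in the right half-plane which contains $[1/h,h]$ in its interior and has no zero of $F_\infty$ on its boundary. By Hurwitz's theorem, for large $L$ the function $F_L$ has a fixed number of zeros $s_j$ in the rectangle. The quotient $F_L(s)/\prod_j(s-s_j)$ has no zeros there, and its modulus is bounded below on the boundary, uniformly in $L$. The minimum principle gives \eqref{eq:zeros} for large $L$, a contradiction.

By \eqref{eq:zeros}, for large $m$ the set $\{s\in[1/h,h]:|F(s)|\le2^{-Rm}\}$ is covered by $L$ intervals of length $2(L2^{-Rm})^{1/L}$. Thus the points that satisfy the condition defining $E_h$, for a given $R$ and all $m\ge m_0$, form a set of upper box dimension at most $C_4hL/R$. Taking the union over $m_0$, we get $\pdim E_h\le C_4hL/R$. Let $R\to\infty$.
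\end{proof}

\subsection{Comparison of leading terms}

\begin{prop}\label{prop:nonres}
Suppose that $\Phi$ is non-resonant and $s_0\in(0,\infty)\setminus E$. Then, for any positive weights and any $q>1$, every minimal unsaturated subspace for $\Phi^{s_0}$ is invariant.
\end{prop}
\begin{proof}
Suppose that $U$ is a counterexample, and apply Proposition \ref{prop:slope} to $\Phi^{s_0}$. Given $R\ge2$ and any sufficiently large $m$, choose a good state and consider the nodes supplied by the proposition. No constant below depends on $R$ or $m$.

The minors $D_u,D'_u$ have modulus at least $1/C_2$ at $s_0$. By \eqref{eq:tail}, their bases are at least some constant $\eta>0$. By tightness, the pair formed by their leading terms takes at most $L$ values, for some constant $L$. So at least $m/(C_2L)$ of the nodes share the same pair. All their levels lie in $[0,m]$, so two of them, $u$ and $uz$, have levels differing by at most $2C_2L$. The multiword $z$ is complete, and $|z|\le C_5$ for a constant $C_5$.

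Consider the series
\[
F(s)=\chi(z,s)\,D'_u(s)D_{uz}(s)-\chi'(z,s)\,D_u(s)D'_{uz}(s).
\]
By \eqref{eq:cocycle} and \eqref{eq:slope}, at $s=s_0$ we have
\[
\psi(z)\,D'_u/D_u=D'_{uz}/D_{uz}+O(2^{-(R-1)m}).
\]
Multiplying by the bounded quantity $\chi'(z)D_uD_{uz}$, we find that $|F(s_0)|\le2^{-(R-2)m}$ for large $m$.

On the other hand, the products $D'_uD_{uz}$ and $D_uD'_{uz}$ have the same leading term, whose base $\rho_0$ is at least $\eta^2$. Write $\chi(z,s)=\zeta\rho^s$ and $\chi'(z,s)=\zeta'(\rho')^s$, where $|\zeta|=|\zeta'|=1$. Since $z$ is complete, non-resonance says that $(\zeta,\rho)\ne(\zeta',\rho')$. Hence the leading terms of the two parts of $F$ do not cancel, and $F$ is nonzero with base
\[
\rho_0\max\{\rho,\rho'\}\ge\eta^2\bigl(\min_ir_i\bigr)^{C_5}.
\]
This holds for every $R$ and all large $m$, so $s_0\in E_h$ for some $h$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}

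\subsection{From minimal subspaces to all subspaces}

The following induction is modeled on the one in \cite{CS24}.

\begin{lem}\label{lem:induction}
Suppose that every minimal unsaturated subspace is invariant. Then for each subspace $U$ there is an invariant subspace $V$ with
\[
T(U)\ge T(V)+(q-1)\dim Q_UV .
\]
\end{lem}
\begin{proof}
We use downward induction on $\dim U$; for $U=\R^d$, take $V=\R^d$. If $U$ is saturated, choose $U^+$ as in the definition and use the subspace $V$ provided for $U^+$. This works because $\dim Q_UV\le\dim Q_{U^+}V+1$.

Suppose that $U$ is unsaturated. Let $V\subset U$ have the least dimension subject to $T(V)=T(U)$. By Lemma \ref{lem:T}(ii), $V$ is minimal. We check that it is unsaturated. Let $V^+\supset V$ have dimension $\dim V+1$. If $V^+\subset U$, then $T(V^+)\ge T(U)=T(V)$. Otherwise $U+V^+$ has dimension $\dim U+1$, and
\[
T(V^+)\ge T(U+V^+)>T(U)-(q-1)=T(V)-(q-1).
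\]
Thus $V$ is invariant by hypothesis, and $Q_UV=\{0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first record the upper bound. Let $V$ be invariant, and split $\mu$ according to the dyadic cube of side $2^{-m}$ that contains $Q_Vx$. The image under $\Pi$ of each piece meets $O(2^{m\dim\Pi V})$ dyadic cubes of that side. Superadditivity and H\"older's inequality give
\begin{equation}\label{eq:upper}
\|(\Pi\mu)^{(m)}\|_q^q\gtrsim2^{-m(q-1)\dim\Pi V}\,\|(Q_V\mu)^{(m)}\|_q^q .
\end{equation}

Now suppose that the hypothesis of Lemma \ref{lem:induction} holds, and let $U=\ker\Pi$. The measure $\Pi\mu$ is the image of $Q_U\mu$ under a linear map which is injective on $U^\perp$, and the identity belongs to $G$. So Lemmas \ref{lem:induction} and \ref{lem:T}(iii) give an invariant $V$ with
\[
\liminf_{m\to\infty}\frac{-\log\|(\Pi\mu)^{(m)}\|_q^q}{(q-1)m}\ge\frac{T(U)}{q-1}\ge D_q(Q_V\mu)+\dim\Pi V .
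\]
Together with \eqref{eq:upper}, this proves \eqref{eq:formula}. Part (b) now follows from Proposition \ref{prop:dioph}. Lemma \ref{lem:E} and Proposition \ref{prop:nonres} give part (a), except that $E$ may so far depend on the translations.

To remove this dependence, let $\widetilde\Phi_\ell$ be the following system on the Euclidean space of tuples $X=(X_i)_{i\in\I_\ell}$ of real $d_\ell\times d_\ell$ matrices. The $i$-th map multiplies every matrix on the left by $r_iO_i$, and then adds the identity matrix in position $i$. The family $\widetilde\Phi$ depends only on the linear parts of $\Phi$, and it has the same characters as $\Phi$. Let $E$ be its exceptional set.

Fix $s\notin E$, translations $(a_i)$, weights and $q$. Let $\mu$ and $\widetilde\mu$ be the corresponding product measures for $\Phi^s$ and $\widetilde\Phi^s$. The linear map $\Theta$, defined on each factor by $X\mapsto\sum_iX_ia_i$, intertwines $\widetilde\Phi^s$ with $\Phi^s$. Hence $\Theta\widetilde\mu=\mu$. The projection formula for $\widetilde\Phi^s$ gives an invariant subspace $\widetilde V$ with
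\[
D_q(\Pi\mu)=D_q(\Pi\Theta\widetilde\mu)=D_q(Q_{\widetilde V}\widetilde\mu)+\dim\Pi\Theta\widetilde V .
\]
The subspace $V=\Theta\widetilde V$ is invariant, and $Q_V\mu$ is a linear image of $Q_{\widetilde V}\widetilde\mu$. Therefore $D_q(\Pi\mu)\ge D_q(Q_V\mu)+\dim\Pi V$, and \eqref{eq:upper} completes the proof. \qed

\subsection{Proofs of Corollary \ref{cor:slices} and Theorem \ref{thm:two}}

\begin{proof}[Proof of Corollary \ref{cor:slices}]
We pass from $L^q$ dimensions to slices as in \cite[Lemmas 1.7 and 1.8]{Shm19}. Let $\mu_\ell$ be the natural measure on $A_\ell$. Under the open set condition it is Ahlfors regular of dimension $\hdim A_\ell$. Hence $\mu$ is Ahlfors regular of dimension $\alpha=\sum_\ell\hdim A_\ell$. By irreducibility, the invariant subspaces are exactly the spaces $\R^J$. So, for all $q>1$,
\[
D_q(Q_U\mu)=\beta:=\min_J\Bigl\{\sum_{\ell\notin J}\hdim A_\ell+\dim Q_U\R^J\Bigr\}.
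\]
It follows that the $2^{-m}$-neighborhood of $P$ has $\mu$-measure at most $2^{-m\beta(1-1/q)+o(m)}$. Each ball of radius $2^{-m}$ centered in the slice lies in this neighborhood and has measure $\gtrsim2^{-m\alpha}$. The slice therefore has upper box dimension at most $\alpha-\beta(1-1/q)$. Letting $q\to\infty$ proves the first assertion.

For the second, take $P=\{(g_1^{-1}x,\dots,g_k^{-1}x):x\in\R^{d_0}\}$, so that the slice is an affine copy of the intersection. If $J\ne\{1,\dots,k\}$, then $U\cap\R^J=\{0\}$, and the term indexed by $J$ equals $\sum_{\ell\in J}(\hdim A_\ell-d_0)\le0$. The remaining term is $\alpha-(k-1)d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $k=2$ and $d_1=d_2=1$, and the hypothesis says that $\Phi$ is non-resonant. Let $E$ be the union of the sets given by Theorem \ref{thm:main}(a) for the finitely many pairs of subsystems, so that zero weights are also allowed. For $\Pi(x,y)=x+ty$, the four invariant subspaces contribute the terms $D_q(\mu)+D_q(\nu)$, $D_q(\mu)+1$, $D_q(\nu)+1$ and $1$ to \eqref{eq:formula}. This gives the formula for the convolution, and \eqref{eq:slicing} is a case of Corollary \ref{cor:slices}.
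\end{proof}

\end{document}
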